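# Tropicalizing the cells of totally nonnegative matrices, and the distance from Monge matrices to total positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert and Niv proved that the valuations of totally nonnegative matrices over Puiseux series are exactly the Monge matrices. We strengthen this in two ways. First, we determine the valuation of every cell of totally nonnegative matrices: a Monge matrix with the right support lifts to a given cell if and only if the minors vanishing on that cell are tropically singular. Second, we bound the sup-norm Hausdorff distance between the Monge cone and the entrywise logarithms of real totally positive matrices. It is $\Theta(n)$ for $n\times n$ matrices, and $O(m\log\log m)$ for matrices with $m$ rows and any number of columns.

## 1. Introduction

Let $\mathbb K$ be the real closed field of generalized Puiseux series in $t$ used in [GN1]. The valuation $\operatorname{val}$ is the largest exponent, and $\operatorname{val}0=-\infty$. On nonnegative series it turns sums into maxima and products into sums. A matrix $X$ over $\mathbb K$ is a *lift* of $A$ if $\operatorname{val}X=A$ entrywise. A matrix is *TN* if all its minors are nonnegative, and *TP* if they are all positive.

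A matrix $A$ over $\mathbb R_{\max}=\mathbb R\cup\{-\infty\}$ is *Monge* if
$$A_{ij}+A_{kl}\ge A_{il}+A_{kj}\qquad(i<k,\ j<l).$$
Its *support* is the set of positions of its finite entries. A square matrix is *tropically nonsingular* if $\max_\sigma\sum_iA_{i\sigma(i)}$ is finite and is attained by exactly one permutation. The *tropical rank* $\operatorname{trk}A$ is the largest order of a tropically nonsingular submatrix. In any lift, the determinant of such a submatrix has a single dominant term. Hence
$$\operatorname{rank}X_{I,J}\ge \operatorname{trk}A_{I,J}\qquad\text{for every lift }X\text{ of }A. \tag{1}$$

The real TN $m\times n$ matrices are partitioned into *cells* according to which minors vanish [P]. For a cell $S$, let $S(\mathbb K)$ be the set of TN matrices over $\mathbb K$ with the same vanishing minors. All matrices in $S$ have the same set of nonzero positions, the *support* of $S$. Their $I\times J$ submatrices all have the same rank $r_S(I,J)$.

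### Previous results

The main theorem of Gaubert and Niv [GN1, Theorem A] says that $\operatorname{val}\mathrm{TP}(\mathbb K)$ is the set of finite Monge matrices. They also show that $\operatorname{val}\mathrm{TN}(\mathbb K)$ is the set of all Monge matrices. Their Theorem B identifies the valuations of invertible TN matrices with the products of tropical Jacobi matrices. Their sequel [GN2] proves uniqueness of the factorization for strict Monge matrices. These results do not determine which cells contain a lift of a given matrix.

Speyer and Williams [SW] and Arkani-Hamed, Lam and Spradlin [ALS] characterize the valuations of the vector of *all* minors by the positive tropical Plücker relations. This presents $\operatorname{val}S(\mathbb K)$ as a projection, in which the valuations of the higher minors remain to be eliminated.

For general matrices, tropical singularity of minors does not guarantee a lift in which those minors vanish [DSS]. See [BLS] for lifts with positive entries. The closest positive results that I know concern other objects:

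- Crespo Ruiz and Santos [CS] prove such a lifting theorem for antisymmetric matrices of bounded rank, on a Gröbner cone analogous to the Monge cone.
- Chen, Pylyavskyy and Tan [CPT] show that the boundary metric of an undirected planar graph determines the medial template of its minimum realizations. This is an undirected analogue of the least cell in Theorem 1.

For the quantitative question, define
$$d(m,n)=\sup_{A\in\mathbb R^{m\times n}\text{ Monge}}\ \inf_{X\in \mathrm{TP}(\mathbb R)}\ \max_{i,j}|A_{ij}-\log X_{ij}|.$$
Since the entrywise logarithm of a TP matrix is Monge, this is a Hausdorff distance. For $m\le n$, the construction in [GN1] gives $d(m,n)=O(mn\log m)$. The criterion of Katkova and Vishnyakova [KV] shows that $(4^{ij}e^{A_{ij}})$ is TP, which gives $O(mn)$. Counting paths in a planar network such as that of [GN2] gives $d(n,n)=O(n)$. All these bounds grow with $n$.

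### New results

Call $I\times J\subseteq[m]\times[n]$ a *peripheral block* if $I,J$ are nonempty intervals and
$$(1\in I\text{ or }1\in J)\quad\text{and}\quad(m\in I\text{ or }n\in J).$$
These are the strips of consecutive rows, the strips of consecutive columns, and the upper right and lower left corners.

**Theorem 1.** *For every cell $S$ and every $A\in\mathbb R_{\max}^{m\times n}$, the following are equivalent.*

*(a) $A\in\operatorname{val}S(\mathbb K)$.*

*(b) $A$ is Monge, has the support of $S$, and every minor vanishing on $S$ is tropically singular in $A$.*

*(c) $A$ is Monge, has the support of $S$, and $\operatorname{trk}A_{I,J}\le r_S(I,J)$ for every peripheral block.*

*Moreover, every Monge matrix $A$ has a least cell $S_A$: the cells containing a lift of $A$ are exactly the cells with the support of $A$ whose closure contains $S_A$, and $S_A$ is one of them. In particular, all minors that vanish in some TN lift of $A$ vanish simultaneously in one TN lift.*

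The description of $\operatorname{val}\mathrm{TP}(\mathbb K)$ in [GN1] is the case where no minor vanishes on $S$.

For a finite Monge matrix, put
$$\delta_{ab}=A_{ab}+A_{a+1,b+1}-A_{a,b+1}-A_{a+1,b},\qquad \Gamma=\{(a,b):\delta_{ab}>0\}.$$
Call a sequence of positions *increasing* if both coordinates strictly increase.

**Corollary 2.** *Let $A$ be a finite Monge $m\times n$ matrix of tropical rank $r$.*

*(i) The number $\operatorname{trk}A_{[a,b],[c,e]}-1$ is the greatest length of an increasing sequence in $\Gamma\cap([a,b-1]\times[c,e-1])$. Thus, for a cell of full support, condition (c) describes $\operatorname{val}S(\mathbb K)$ as an explicit union of faces of the Monge cone.*

*(ii) The ranks of the TN lifts of $A$ are exactly the integers $k$ with $r\le k\le\min(m,n)$. For each such $k$, the lift can be chosen with all minors of order at most $k$ positive.*

*(iii) $A$ is the max-plus product of finite Monge matrices of sizes $m\times r$ and $r\times n$. Hence its tropical, Kapranov and Barvinok ranks, in the sense of [DSS], coincide.*

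Corollary 9 below refines Theorem B of [GN1] in a similar way. Our second main result is the following.

**Theorem 3.** *There is an absolute constant $C$ such that, for $3\le m\le n$,*
$$\frac{\log2}{4}(m-1)-\frac12\log m\ \le\ d(m,n)\ \le\ \min\Big\{\tfrac12\log\tbinom{m+n-2}{m-1},\ \ \tfrac12m\log\log m+Cm\Big\}.$$
*In particular, $d(n,n)=\Theta(n)$.*

The binomial bound is the routine path count. The new parts are the lower bound and the bound independent of $n$. I do not know whether the factor $\log\log m$ can be removed when $n/m$ is unbounded.

**Corollary 4.** *A finite Monge matrix of tropical rank $r\ge3$, of any size, is entrywise within $r\log\log r+O(r)$ of the logarithm of a real TN matrix of rank $r$.*

## 2. Two lemmas on Monge matrices

For a Monge matrix $A$, write $(i,j)\prec(k,l)$ if $i<k$, $j<l$ and
$$A_{ij}+A_{kl}>A_{il}+A_{kj}.$$
A *chain* is a sequence of positions of finite entries in which consecutive terms are related by $\prec$.

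**Lemma 5.** *$\operatorname{trk}A_{I,J}$ is the greatest length of a chain in $I\times J$.*

*Proof.* In a square Monge matrix, removing an adjacent descent from a permutation does not decrease its weight. So the identity has maximal weight, and every other permutation weighs at most as much as some adjacent transposition. The matrix is therefore nonsingular exactly when its diagonal is finite and outweighs every adjacent transposition. This says that its diagonal is a chain. ∎

For column vectors, write $x\lhd y$ if $x_i+y_k\ge x_k+y_i$ for all $i<k$. A matrix is Monge exactly when each column is $\lhd$ every later column. Call a column *null* if all its entries are $-\infty$.

**Lemma 6.** *If $x\lhd y\lhd z$ and $y$ is not null, then $x\lhd z$.*

*Proof.* Fix $i<k$. We may assume that $x_k$ and $z_i$ are finite. If $y_s$ is finite for some $s\le k$, then $y_k$ is finite, because $x\lhd y$. If $y_s$ is finite for some $s\ge i$, then $y_i$ is finite, because $y\lhd z$. Since $y$ is not null, these two implications show that $y_i$ and $y_k$ are both finite. Now add $x_i+y_k\ge x_k+y_i$ and $y_i+z_k\ge y_k+z_i$, and cancel. ∎

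## 3. A lift with all peripheral ranks minimal

**Proposition 7.** *Every Monge matrix $A$ has a TN lift $X$ such that $\operatorname{rank}X_{I,J}=\operatorname{trk}A_{I,J}$ for every peripheral block.*

The statement fails for arbitrary contiguous blocks. Let $X$ be any TN lift of
$$\begin{pmatrix}0&0&-1\\0&0&0\\-1&0&0\end{pmatrix}.$$
By (1), its upper right and lower left $2\times2$ minors are positive. Dodgson's identity
$$X_{22}\det X=\det X_{12,12}\det X_{23,23}-\det X_{12,23}\det X_{23,12}$$
then forces $\det X_{12,12}>0$, although that block has tropical rank one.

The proof is a tropical form of Whitney's elimination of consecutive columns [W]. Tropical subtraction is ambiguous at ties. We resolve it by cancelling as much as the Monge inequalities permit.

**Lemma 8.** *Let $A$ be Monge with no null column. Suppose that the finite entries of row $1$ are those in columns $1,\dots,q$, where $q\ge2$. Let $u,v$ be columns $q-1,q$, and suppose that $u_1=v_1$ and $u\ne v$. Then $v$ can be replaced by a column $v'$ so that the resulting matrix $A'$ has these properties:*

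*(i) $v'_1=-\infty$ and $v=\max(u,v')$.*

*(ii) $A'$ is Monge.*

*(iii) $\operatorname{trk}A'_{I,J}\le\operatorname{trk}A_{I,J}$ for every peripheral block.*

*Proof.* Let $w$ be column $q+1$, or the null column if $q=n$. From $u\lhd v$ and $u_1=v_1$ we get $v\ge u$. Let $p\ge2$ be the first row with $v_p>u_p$; then $v_p$ is finite. Comparing rows $p$ and $i$ shows that $v_i>u_i$ whenever $i\ge p$ and $v_i$ is finite. Also,
$$w_i+v_p\le v_i+w_p\qquad(i<p). \tag{2}$$
If $w_p$ is finite, put $c=v_p-w_p$. Otherwise put $c=0$; in that case (2) gives $w_i=-\infty$ for all $i\le p$. Define
$$v'_i=\begin{cases}w_i+c,&i<p,\\ v_i,&i\ge p.\end{cases}$$

(i) We have $v'_1=-\infty$ because $w_1=-\infty$. By (2), $v'\le v$. Since $v_i=u_i$ for $i<p$, we get $v=\max(u,v')$.

(ii) The column $v'$ is not null. By Lemma 6 it suffices to prove $u\lhd v'\lhd w$. Fix $i<k$.

If $k<p$, the inequality $u_i+v'_k\ge u_k+v'_i$ follows from $u\lhd w$. If $k\ge p$, it follows from $u\lhd v$ and $v'_i\le v_i$.

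The inequality $v'_i+w_k\ge v'_k+w_i$ is inherited from $A$ if $i\ge p$, and is trivial if $w_i=-\infty$. Otherwise $i<p$ and $w_p$ is finite. The inequality is then an equality for $k\le p$. For $k>p$ it reduces to $v_p+w_k\ge v_k+w_p$, which holds.

(iii) Throughout, $\prec$ refers to $A$. First note:
$$\text{if }a<p\le i,\ j<q,\text{ and }A_{aj},v_i\text{ are finite, then }(a,j)\prec(i,q). \tag{3}$$
Indeed, $A_{aj}+v_i>A_{aj}+u_i\ge A_{ij}+u_a=A_{ij}+v_a$.

Take a chain of $A'$ in $I\times J$. We produce a chain of $A$ of the same length in the same block. If the chain avoids column $q$, there is nothing to do. So suppose it contains $(i,q)$.

If $i\ge p$, a changed entry can occur only in the relation with a predecessor in a row $a<p$. That relation holds in $A$ by (3), so the chain is a chain of $A$.

Now let $i<p$. Since $v'_i$ is finite, so are $w_i$ and $w_p$. Hence $q<n$, and $v'_a=w_a+c$ for all $a\le p$. We shall replace $(i,q)$ by either $(i,q+1)$ or $(p,q)$. A predecessor of $(i,q)$, if there is one, is $\prec(i,q+1)$ because $v'=w+c$ in the rows concerned. It is $\prec(p,q)$ by (3).

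If $(i,q)$ has no successor, we only need one of the two positions to lie in the block. This holds because $m\in I$ or $n\in J$.

Otherwise let $(b,l)$ be the successor, and let $z$ be column $l$. Then
$$w_i+c+z_b>z_i+v'_b. \tag{4}$$

- If $w_i+z_b>z_i+w_b$, then $l>q+1$ and $(i,q+1)\prec(b,l)$. Use $(i,q+1)$.
- If not, then $w_i+z_b=z_i+w_b$, with all four terms finite. Now (4) gives $w_b+c>v'_b$. This forces $b>p$, so $v'_b=v_b$. If $z_p$ is finite, then
$$v_p+z_b=w_p+c+z_b\ge z_p+w_b+c>z_p+v_b.$$
If $z_p=-\infty$, the inequality $v_p+z_b>z_p+v_b$ is trivial. Thus $(p,q)\prec(b,l)$. Use $(p,q)$.

In both cases the new position lies coordinatewise between $(i,q)$ and $(b,l)$, hence in the block. Lemma 5 completes the proof. ∎

*Proof of Proposition 7.* By (1), we need only upper bounds on the ranks. We use induction on $m+n$ plus the number of finite entries. Empty matrices are trivial.

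If the top row of a block $I\times J$ has exactly one finite entry, in column $j$, then
$$\operatorname{trk}A_{I,J}\ge1+\operatorname{trk}A_{I,J\setminus\{j\}}. \tag{5}$$
Indeed, a nonsingular submatrix avoiding column $j$ also avoids the top row, and it stays nonsingular when that row and column are adjoined.

If $A$ has a null column, delete it, lift by induction, and insert a zero column. This works because deleting a column turns a peripheral block into a peripheral or empty block.

So assume there is no null column. If $A_{1l}$ is finite and $A_{1j}=-\infty$ with $j<l$, the Monge inequalities make column $j$ null. Hence the finite entries of row $1$ occupy columns $1,\dots,q$ for some $q\ge0$.

*Case $q\le1$.* Lift rows $2,\dots,m$ by induction, and put $(t^{A_{11}},0,\dots,0)$ on top, where $t^{-\infty}=0$. Expansion along the first row shows that the result $X$ is TN.

If a peripheral block contains no nonzero entry of row $1$, deleting row $1$ leaves a peripheral or empty block of the same rank, and induction applies. Otherwise
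$$\operatorname{rank}X_{I,J}=1+\operatorname{rank}X_{I\setminus\{1\},J\setminus\{1\}}.$$
The block on the right is empty or peripheral in the matrix formed by rows $2,\dots,m$. Induction and (5) give the bound.

*Case $q\ge2$.* Adding a constant to a column of $A$ corresponds to multiplying a column of $X$ by a power of $t$. So we may assume that columns $q-1$ and $q$ have the same first entry.

If these two columns are equal, identify them, lift by induction, and duplicate the lifted column. Duplication preserves total nonnegativity. The identification sends peripheral blocks to peripheral blocks and changes neither kind of rank.

If they differ, take $A'$ from Lemma 8. It has fewer finite entries than $A$, so it has a lift $X'$ as in the proposition. Obtain $X$ from $X'$ by adding column $q-1$ to column $q$. This is multiplication by a TN matrix, so $X$ is TN. By Lemma 8(i), $\operatorname{val}X=A$. Let $I\times J$ be peripheral.

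- If $q\notin J$, the block is unchanged in both matrices.
- If $q-1,q\in J$, then $\operatorname{rank}X_{I,J}=\operatorname{rank}X'_{I,J}=\operatorname{trk}A'_{I,J}\le\operatorname{trk}A_{I,J}$.
- If $q=\min J$, then $1\in I$, and $I\times(J\setminus\{q\})$ is peripheral or empty. By the first case and (5),
$$\operatorname{rank}X_{I,J}\le1+\operatorname{trk}A_{I,J\setminus\{q\}}\le\operatorname{trk}A_{I,J}.\qquad∎$$

## 4. Proof of Theorem 1 and its corollaries

We use Postnikov's closure theorem [P, §17]; see also [R].

> For cells $\Pi,\Pi'$ of the totally nonnegative Grassmannian, $\Pi\subseteq\overline{\Pi'}$ if and only if the rank of each cyclic interval of columns on $\Pi$ is at most its rank on $\Pi'$.

A TN matrix $X$ corresponds to the point $(\mathrm{Id}\mid\widetilde X)$ of this Grassmannian, where $\widetilde X$ has the rows of $X$ in reverse order with alternating signs [P, §3]. Its Plücker coordinates are the minors of $X$, together with $1$. Label the columns, in order, by $\rho_m,\dots,\rho_1,\gamma_1,\dots,\gamma_n$. Then the set
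$$\{\rho_i:i\notin I\}\cup\{\gamma_j:j\in J\}$$
has rank $m-|I|+\operatorname{rank}X_{I,J}$.

If $I$ or $J$ is empty, this rank does not depend on $X$. Suppose both are nonempty and the set is a cyclic interval. Cutting the circle at an omitted $\rho_i$ shows that $I$ and $J$ are intervals, that $1\notin I$ forces $1\in J$, and that $m\notin I$ forces $n\in J$. So the block is peripheral. Consequently, for cells $S'$ and $S$ of matrices,
$$r_{S'}(I,J)\le r_S(I,J)\text{ for all peripheral blocks}\quad\Longrightarrow\quad S'\subseteq\overline S. \tag{6}$$

Nonemptiness of a cell and the inclusion $S'\subseteq\overline S$ are first-order statements. By Tarski's principle, they hold over $\mathbb R$ exactly when they hold over $\mathbb K$.

*Proof of Theorem 1.* (a)⇒(b). The valuation is order preserving on nonnegative series, so $A$ is Monge. It has the support of $S$, and the remaining condition follows from (1).

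(b)⇒(c). All minors of order greater than $r_S(I,J)$ in $I\times J$ vanish on $S$.

(c)⇒(a). Take $X$ from Proposition 7, and let $S_A$ be its cell. By (c) and (6), $S_A\subseteq\overline S$. Choose a real number $N$ smaller than every finite entry of $A$. There is $Y\in S(\mathbb K)$ with $|Y_{ij}-X_{ij}|<t^N$ for all $i,j$. Where $A_{ij}$ is finite, $\operatorname{val}Y_{ij}=A_{ij}$. Elsewhere $Y_{ij}=0$, because $S$ has the support of $A$. Thus $\operatorname{val}Y=A$.

The last paragraph shows that (c) implies $S_A\subseteq\overline S$, and that this inclusion together with the support condition implies (a). This proves the final assertion. ∎

*Proof of Corollary 2.* (i) For $i<k$ and $j<l$, the difference $A_{ij}+A_{kl}-A_{il}-A_{kj}$ is the sum of $\delta$ over $[i,k-1]\times[j,l-1]$. A chain of length $s$ therefore yields an increasing sequence of $s-1$ points of $\Gamma$, one in each of these rectangles. Conversely, an increasing sequence in $\Gamma$ ending at $(x,y)$ becomes a chain on appending $(x+1,y+1)$. Apply Lemma 5.

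(ii) Let $S$ be the cell of a product of TP matrices of sizes $m\times k$ and $k\times n$. By Cauchy–Binet, exactly the minors of order greater than $k$ vanish on $S$. Condition (b) of Theorem 1 then says $r\le k$. Ranks below $r$ are excluded by (1).

(iii) We use Mirsky's decomposition of a poset by height. Let $\mu$ be the measure on $\Gamma$ with masses $\delta_{ab}$. Put $U_i=\{(a,b)\in\Gamma:a<i\}$ and $V_j=\{(a,b)\in\Gamma:b<j\}$. Then $A_{ij}=\alpha_i+\beta_j+\mu(U_i\cap V_j)$ for suitable $\alpha,\beta$.

The *height* of a point of $\Gamma$ is the greatest length of an increasing sequence in $\Gamma$ ending there. By (i), it is at most $r-1$. For $0\le k<r$, let $H_k$ be the set of points of height at most $k$. Comparing indicator functions gives
$$\mu(U_i\cap V_j)\ge\mu(U_i\cap H_k)+\mu(H_k\cap V_j)-\mu(H_k),$$
with equality if $U_i\cap V_j\subseteq H_k\subseteq U_i\cup V_j$. These inclusions hold when $k$ is the largest height in $U_i\cap V_j$, or $0$ if that set is empty. Hence $A_{ij}=\max_k(P_{ik}+Q_{kj})$, where
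$$P_{ik}=\alpha_i+\mu(U_i\cap H_k),\qquad Q_{kj}=\beta_j+\mu(H_k\cap V_j)-\mu(H_k).$$
Both factors are Monge, because the families $U_i,H_k,V_j$ are increasing. The last claim follows from the inequalities tropical rank $\le$ Kapranov rank $\le$ Barvinok rank [DSS]. ∎

Theorem 1 also decides which reduced words of Jacobi matrices factor a given matrix. Let $e_1,\dots,e_\ell$ be positions of the form $(i,i+1)$ or $(i+1,i)$. They form a *double reduced word* if the indices $i$ of each of the two kinds form a reduced word in the symmetric group. Let $E_s(c)$ be the identity matrix with $c$ inserted at $e_s$. Let $E^{\rm trop}_s(c)$ be the max-plus identity with $c$ inserted there.

**Corollary 9.** *Fix a double reduced word, and put $M=E_1(1)\cdots E_\ell(1)$. A square matrix $A$ is a max-plus product*
$$\Delta\odot E^{\rm trop}_1(c_1)\odot\cdots\odot E^{\rm trop}_\ell(c_\ell),$$
*with finite $c_s$ and a max-plus diagonal matrix $\Delta$ with finite diagonal, if and only if $A$ is Monge, has the support of $M$, and satisfies $\operatorname{trk}A_{I,J}\le\operatorname{rank}M_{I,J}$ on all upper right and lower left corners.*

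*Proof.* By [FZ, Theorem 1.3], the corresponding ordinary products with positive parameters are exactly the TN matrices in one double Bruhat cell. They all have the same vanishing minors, by Cauchy–Binet. Since a double Bruhat cell is defined by rank conditions, they form the whole cell $S$ of $M$. This transfers to $\mathbb K$, so the max-plus products form $\operatorname{val}S(\mathbb K)$. Apply Theorem 1(c). The conditions on strips are automatic because $M$ is invertible. ∎

## 5. The upper bounds in Theorem 3

TP matrices are dense in TN matrices [W]. It therefore suffices to construct TN matrices with positive entries.

Subtracting the top row of $A$ from every row corresponds to rescaling the columns of $X$. After this normalization, the top row is zero and every row is nondecreasing.

Given a TN matrix $X'$ indexed by the rows below the top row, define $X$ by
$$X_{\mathrm{top},x}=1,\qquad X_{ix}=\sum_{s\le x}X'_{is}. \tag{7}$$
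This matrix is TN. It is obtained by putting $(1,0,\dots,0)$ on top of $X'$ and multiplying by the upper triangular matrix of ones.

Apply (7) inductively, with $X'$ approximating the remaining rows of the normalized matrix $A$. Since $\sum_{s=1}^x\binom{i+s-3}{i-2}=\binom{i+x-2}{i-1}$, we obtain
$$e^{A_{ix}}\le X_{ix}\le\tbinom{i+x-2}{i-1}e^{A_{ix}}.$$
Dividing $X$ by $\binom{m+n-2}{m-1}^{1/2}$ proves the first upper bound.

To remove the dependence on $n$, we first round $A$ to a coarse lattice and then choose $X'$ more carefully.

**Lemma 10.** *A finite Monge matrix $A$ with $m\ge2$ rows and zero first row is entrywise within $1+\frac12\log_2m$ of an integer Monge matrix.*

*Proof.* Regard the rows as functions of the column. The Monge property says that $A_b-A_a$ is nondecreasing for $a<b$. Put $B_1=0$ and $B_m=\lfloor A_m+\frac12\rfloor$.

Suppose that integer rows $B_a,B_b$ have been chosen with errors at most $\eta$, and that $B_b-B_a$ is nondecreasing. For $a<c<b$, define
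$$\phi(x,y)=\begin{cases}B_a(y)-B_a(x),&x\le y,\\ B_b(y)-B_b(x),&x\ge y,\end{cases}\qquad f(y)=\max_x\big(A_c(x)-\eta+\phi(x,y)\big).$$
The Monge property gives $\phi(x,y)\le A_c(y)-A_c(x)+2\eta$. Together with the choice $x=y$, this gives $|f-A_c|\le\eta$.

For each $x$, both $\phi(x,\cdot)-B_a$ and $B_b-\phi(x,\cdot)$ are nondecreasing. Hence so are $f-B_a$ and $B_b-f$. Since $B_a,B_b$ are integral, the same holds with $f$ replaced by $B_c=\lfloor f+\frac12\rfloor$. This row has error at most $\eta+\frac12$.

Repeated bisection fills all rows in $\lceil\log_2(m-1)\rceil$ rounds, starting from error $\frac12$. ∎

Fix $m\ge3$ and a real number $\tau>3m^2$. Put $\varepsilon=3m^2/\tau$, and for integers $j,\lambda\ge0$ put
$$G_j(\lambda)=\sum_{k\ge0}\varepsilon^k\binom{j+\lambda+km}{j}.$$
This is at least $1$ and is nondecreasing in $j$ and $\lambda$. For $j\ge1$ we have $\binom{j+N}{j}=\sum_{l=0}^N\binom{j-1+l}{j-1}$ and $G_{j-1}(0)=1+\varepsilon G_{j-1}(m)$. Therefore
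$$G_j(\ell)\ \ge\ \sum_{\lambda=0}^{\ell}G_{j-1}(\lambda)\ \ge\ \varepsilon G_{j-1}(m)+\sum_{\lambda=1}^{\ell}G_{j-1}(\lambda). \tag{8}$$

**Lemma 11.** *For every integer Monge matrix $B$ with $m$ rows, there is a real TN matrix $X$ with $1\le X_{ix}\tau^{-B_{ix}}\le G_m(m)$ for all $i,x$.*

*Proof.* We consider integer Monge matrices with rows indexed by $p,\dots,m$ and any number $n$ of columns. The functions $g_a(x)=B_{a+1,x}-B_{ax}$ are nondecreasing. Let $\ell_i(x)$ be the least $a\in[i,m-1]$ with $g_a(x+1)>g_a(x)$. Set $\ell_i(x)=m$ if $x=n$ or if there is no such $a$. We prove by downward induction on $p$ that some TN matrix $X$ satisfies
$$1\le X_{ix}\tau^{-B_{ix}}\le G_{i-p}(\ell_i(x)). \tag{9}$$

For $p=m$, take $X_{mx}=\tau^{B_{mx}}$. Let $p<m$. Normalize row $p$ to zero, which does not change the $g_a$. We may also assume that consecutive columns are distinct. Indeed, keep the last column of each run of equal columns, and duplicate the corresponding column of $X$ afterwards. Kept columns retain their values of $\ell_i$, and deleted columns have $\ell_i=m$.

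*Construction.* For $i>p$, let
$$T_i=\{1\}\cup\{s>1:B_{is}>B_{i,s-1}\}.$$
A column $s>1$ lies in $T_i$ exactly when $g_a(s)>g_a(s-1)$ for some $a<i$. Hence $T_{p+1}\subseteq\dots\subseteq T_m=[n]$. Let $\sigma_a(s)$ be the least element of $T_a\cup\{n\}$ that is at least $s$. Define $B'$, with rows $p+1,\dots,m$, by
$$B'_{ms}=B_{ms},\qquad g'_a(s):=B'_{a+1,s}-B'_{as}=g_a(\sigma_a(s)).$$
Each $g'_a$ is nondecreasing, so $B'$ is an integer Monge matrix. Also,
$$B_{is}-B'_{is}=\sum_{a=i}^{m-1}\big(g'_a(s)-g_a(s)\big). \tag{10}$$
All terms of this sum are nonnegative, and they all vanish if $s\in T_i$.

Take $X'$ satisfying (9) for $B'$, and write $\ell'_i$ for the corresponding labels. Define $X$ by (7). Row $p$ satisfies (9). Now fix $i>p$ and $x$. For $s\le x$, the *cost* $\kappa(s)=B_{ix}-B'_{is}$ is a nonnegative integer, and
$$X_{ix}\tau^{-B_{ix}}=\sum_{s\le x}\tau^{-\kappa(s)}\,X'_{is}\tau^{-B'_{is}}. \tag{11}$$
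The column $z=\max(T_i\cap[1,x])$ has cost zero. This gives the lower bound in (9).

*Columns of positive cost.* Put $F_i(x)=\sum_{s\le x}m^{B'_{is}}$ and $\theta=m/(m-1)$. We claim that
$$F_i(x)\le\theta^{m-i+1}m^{B_{ix}}\qquad\text{for }x\in T_i.$$
The integers $B_{iy}$ strictly increase along $T_i$. For $i=m$, the claim is thus a geometric series bound. For $i<m$, group the columns $s$ by $y=\sigma_i(s)\in T_i\subseteq T_{i+1}$. Downward induction on $i$ gives
$$F_i(x)\le\sum_{y\in T_i,\ y\le x}m^{-g_i(y)}F_{i+1}(y)\le\theta^{m-i}\sum_{y\in T_i,\ y\le x}m^{B_{iy}}\le\theta^{m-i+1}m^{B_{ix}}.$$
This proves the claim. Note that $\theta^{m-i+1}\le\theta^{m-1}<3$.

For arbitrary $x$ and $i<m$, we have $\sigma_i(s)\ge x$ whenever $z<s\le x$. Hence
$$F_i(x)\le F_i(z)+m^{-g_i(x)}F_{i+1}(x).$$
Since $B_{iz}=B_{ix}$, a second downward induction gives $F_i(x)\le3(m-i+1)m^{B_{ix}}$. In particular, $\sum_{s\le x}m^{-\kappa(s)}\le3m$. Positive costs are at least $1$, so
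$$\sum_{s\le x,\ \kappa(s)>0}\tau^{-\kappa(s)}\le\frac m\tau\cdot3m=\varepsilon. \tag{12}$$

*Columns of cost zero.* Let $y$ be the least element of $T_i$ greater than $x$, or $n$ if there is none. Suppose $\kappa(s)=0$. Then $T_i$ has no element in $(s,x]$, and by (10), $g'_a(s)=g_a(s)$ for all $a\ge i$. Let $\lambda(s)$ be the least $a\in[i,m-1]$ with $g_a(y)>g_a(s)$, or $m$ if there is none. We claim that
$$\ell'_i(s)\le\lambda(s)\le\ell_i(x),\qquad\text{and }\lambda(s)\text{ determines }s. \tag{13}$$

If $a=\ell_i(x)<m$, then $g_a(y)\ge g_a(x+1)>g_a(x)\ge g_a(s)$. This proves $\lambda(s)\le\ell_i(x)$.

If $\lambda(s)=m$, then $\ell'_i(s)\le\lambda(s)$ is trivial. In this case columns $s$ and $x$ of $B$ are equal, so $s=x$.

Suppose $a=\lambda(s)<m$. Then $s<y$, and the minimality of $a$ shows that $T_a$ has no element strictly between $s$ and $y$. Thus $\sigma_a(s+1)=y$, and
$$g'_a(s+1)=g_a(y)>g_a(s)=g'_a(s).$$
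This gives $\ell'_i(s)\le a$. It also gives $\sigma_a(s)\ne y$, so $s\in T_a$. Hence $s$ is the last element of $T_a$ before $y$. This proves (13).

*Conclusion.* Put $j=i-p$. By (12), (13) and the induction hypothesis, the sum (11) is at most
$$\varepsilon G_{j-1}(m)+\sum_{\lambda=1}^{\ell_i(x)}G_{j-1}(\lambda).$$
By (8), this is at most $G_j(\ell_i(x))$. ∎

*Proof of the second upper bound.* Put $h=\log m$ and $\tau=6m^2e^{m/h}$, so that $\varepsilon=\frac12e^{-m/h}$. We have $\binom{(k+2)m}{m}\le(e(k+2))^m$ and $k+2\le(2+h)e^{k/h}$. Therefore
$$G_m(m)\le\sum_{k\ge0}2^{-k}\big(e(k+2)e^{-k/h}\big)^m\le2\big(e(2+h)\big)^m.$$
Normalize the first row of $A$ to zero. Apply Lemma 10 to $A/\log\tau$, apply Lemma 11 to the resulting integer matrix, and divide $X$ by $G_m(m)^{1/2}$. This gives
$$d(m,n)\le\big(1+\tfrac12\log_2m\big)\log\tau+\tfrac12\log G_m(m).$$
Since $\log\tau=m/\log m+\log(6m^2)$, the first term is $O(m)$. The second is at most $\frac12m\log\log m+O(m)$. ∎

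*Proof of Corollary 4.* Take the factors $P,Q$ from Corollary 2(iii). By the bound just proved, and transposition, there are TP matrices $Y,Z$ whose logarithms are within $\frac12r\log\log r+O(r)$ of $P,Q$. The product $YZ$ is TN of rank $r$. Each of its entries is a sum of $r$ positive terms, and so lies between the largest term and $r$ times that term. ∎

## 6. The lower bound in Theorem 3

**Lemma 12.** *Let $X$ be a real TN matrix of order $N=2k$. Put $I=[1,k]$ and $J=[k+1,2k]$. Then*
$$\prod_{a=1}^{N}\sum_{b=1}^NX_{ab}\ \ge\ 4^{k^2}\det X_{I,J}\,\det X_{J,I}.$$

*Proof.* By density, assume that $X$ is TP. We use the standard bidiagonal factorization [GP]:
$$X=L_{N-1}\cdots L_1U_1\cdots U_{N-1}.$$
Here $U_s$ is upper bidiagonal with positive diagonal. Its $(a,a+1)$ entry is positive for $a\ge s$ and zero for $a<s$. The matrix $L_s$ has the transposed shape. The usual diagonal factor has been absorbed into $U_1$.

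View the product as a weighted graph with layers $-(N-1),\dots,N-1$, each having $N$ vertices. The factor $L_s$ leads from layer $-s$ to layer $-s+1$, and $U_s$ leads from layer $s-1$ to layer $s$. By Cauchy–Binet, each minor of $X$ is the total weight of the corresponding families of vertex-disjoint paths.

There is exactly one such family from $I$ to $J$. It must remain at the positions $I$ throughout the lower triangular factors. If its lowest path failed to rise in one of $U_1,\dots,U_k$, that path could never rise again and would not reach $k+1$. So all $k$ paths rise in each of $U_1,\dots,U_k$, and then remain at $J$. Call these paths red.

Symmetrically, there is exactly one family from $J$ to $I$. Its paths descend in each of $L_k,\dots,L_1$. Call them blue.

In layer $s$, the two families share $\max(k-|s|,0)$ vertices. They therefore share $k^2$ vertices in all. At each shared vertex, the red and blue paths leave by different edges.

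Let $y(v)>0$ be the total weight of the paths from $v$ to the last layer. Give an edge $v\to v'$ of weight $\omega$ the probability $\omega\,y(v')/y(v)$. The probabilities leaving a nonfinal vertex sum to one. At a shared vertex, the red and blue probabilities thus have product at most $\frac14$. So the product of all probabilities along the $2k$ paths is at most $4^{-k^2}$. By telescoping, that product equals
$$\det X_{I,J}\det X_{J,I}\Big/\prod_a\sum_bX_{ab}.\qquad∎$$

*Proof of the lower bound.* Let $k=\lfloor m/2\rfloor$, and take any $D>d(m,n)$. For $T>0$, the matrix
$$A^{(T)}_{ij}=-T\max(|i-j|-k,0)$$
is Monge, since its entries are a concave function of $i-j$. Choose a TP matrix whose logarithm is within $D$ of $A^{(T)}$.

The entries of these TP matrices are at most $e^D$. Along some sequence $T\to\infty$, their leading $2k\times2k$ blocks therefore converge to a TN matrix $X$. Its entries lie in $[e^{-D},e^D]$ where $|i-j|\le k$, and vanish elsewhere.

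The blocks $X_{I,J}$ and $X_{J,I}$ are then triangular, with determinants at least $e^{-kD}$. Lemma 12 gives
$$(2k\,e^D)^{2k}\ge4^{k^2}e^{-2kD}.$$
Hence
$$D\ge\frac k2\log2-\frac12\log(2k)\ge\frac{\log2}{4}(m-1)-\frac12\log m.$$
Letting $D$ decrease to $d(m,n)$ completes the proof of Theorem 3. ∎
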